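\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dv}{div}

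\begin{document}
\title[Finite generation of Rees algebras of additive group actions]{Finite generation of Rees algebras of additive group actions: a sharp bound for threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Rees algebra of a nontrivial $\Ga$-action on a normal complex affine threefold $X$ is finitely generated over the complement of at most $\dim H^3_c(X,\QQ)+\dim H^4_c(X,\QQ)$ points of the algebraic quotient. For smooth $X$ this number is $b_2(X)+b_3(X)$, and we show that it is attained for every value of the pair $(b_2,b_3)$. The proof rests on a necessary and sufficient topological condition, valid in every dimension, for the quotient morphism to admit a completion by an ample section. We also show that finite generation itself is not determined by the differentiable type of the quotient morphism.
\end{abstract}

\maketitle

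\section*{Introduction}

A nontrivial action of the additive group $\Ga$ on a normal complex affine variety $X=\Spec(A)$ is given by a nonzero locally nilpotent derivation $\partial$ of $A$. It filters $A$ by the modules $F_n=\Ker\partial^{n+1}$ over the ring of invariants $A_0=\Ker\partial$. This filtration was studied by Alhajjar \cite{Al}, Hed\'en \cite{He} and Freudenburg \cite{Fr16}. Its Rees algebra
\[
R(A,\partial)=\bigoplus_{n\geq0}F_n\theta^n\subset A[\theta]
\]
was introduced by Dubouloz, Hed\'en and Kishimoto \cite{DHK}. When it is finitely generated, $\Proj(R(A,\partial))$ is a canonical equivariant completion of the quotient morphism $\pi:X\to S=\Spec(A_0)$ into a $\PP^1$-fibration.

The main theorem of \cite{DHK}, Theorem 24, is a converse: the Rees algebra is finitely generated if $X$ is the complement, in a normal $\PP^1$-fibration over $S$, of a semi-ample divisor of degree one on the generic fiber. (Some further assumption on this divisor is needed, and irreducibility suffices; see Remark \ref{rem:DHK}.) This leaves open which actions admit such a completion. The question already arises for threefolds, whose rings of invariants are always finitely generated by a theorem of Zariski \cite{Za54}.

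In this article we replace the hypothesis on a completion by conditions on $X$ alone. Suppose that $A_0$ is finitely generated, and let $N\subset S$ be the closed set of points over no neighborhood of which $R(A,\partial)$ is finitely generated. Thus $R(A,\partial)$ is finitely generated if and only if $N$ is empty. In dimension three we obtain the following result.

\begin{thm*}
1) For every nontrivial $\Ga$-action on a normal complex affine threefold $X$,
\[
\#N\leq\dim H^3_c(X,\QQ)+\dim H^4_c(X,\QQ).
\]
If $X$ is smooth, this reads $\#N\leq b_2(X)+b_3(X)$.

2) For all $p,q\geq0$ there is a smooth affine threefold $X$ with $b_2(X)=p$ and $b_3(X)=q$, and a $\Ga$-action on it with quotient $\Aff^2$, such that $\#N=p+q$.

3) There are smooth affine $\Ga$-threefolds $X_\lambda$, $\lambda\in\CC^*$, with quotient $\Aff^2$ and all diffeomorphic over $\Aff^2$, such that the Rees algebra of $X_\lambda$ is finitely generated if and only if $\lambda$ is a root of unity different from $1$.
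\end{thm*}

So on a smooth affine threefold with $b_2=b_3=0$, finite generation holds with no hypothesis on a boundary, and this is false for every other value of $(b_2,b_3)$. By 3), no condition on the topology of $\pi$ can be both necessary and sufficient for finite generation.

The bound is proved for a larger set $\Sigma\supset N$, the locus over which $X$ cannot be completed by an ample section. In every dimension, $\Sigma$ has the following properties:

$\bullet$ It has codimension at least two. A point lies outside $\Sigma$ if and only if the nearby fibers of $\pi$ have dimension at most one and a canonical section of $R^2\pi_!\QQ$ extends across it (Proposition \ref{prop:codim} and Theorem \ref{thm:criterion}).

$\bullet$ If $X$ is smooth and the fibers of $\pi$ have dimension at most one, then $\Sigma$ is empty or of pure codimension two, and it lies in the support of $R^3\pi_*\QQ$ (Theorem \ref{thm:purity}).

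\begin{example*}
The smooth factorial threefold $\{x^2v-y^2u=1\}\subset\Aff^4$ is diffeomorphic to $\mathrm{SL}_2(\CC)$ \cite{DF}. The derivation
\[
\partial=x^6\tfrac{\partial}{\partial y}-x^2(2y+x)\tfrac{\partial}{\partial u}+\bigl(2x^4yu-y^2(2y+x)\bigr)\tfrac{\partial}{\partial v}
\]
defines a fixed point free action on it, with ring of invariants $\CC[x,x^4u+y^2+xy]$. Its Rees algebra is not finitely generated (Proposition \ref{prop:sphere}).
\end{example*}

The closest precedent for 1) is due to Kaliman \cite[Proposition 3.2 and Remark 3.3]{Ka}. For factorial threefolds with $H_3(X)=0$, he used small $3$-spheres in $S$ to show that the curves parametrizing the components of the degenerate fibers are finite over $S$, and deduced that $\pi$ is surjective. Our obstruction classes develop this idea. The use of horizontal divisors to produce a finite morphism is modeled on the contraction of components of fibers of curves in \cite[\S6.7]{BLR}. The threefolds $X_\lambda$ exploit a mechanism that goes back to Nagata and Zariski, namely points in non-torsion position on a plane cubic (see \cite{Za62}). Related failures of finite generation for degree functions on the plane were found by Mondal \cite{Mo}.

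The article has three sections. In the first we introduce $\Sigma$ and treat the points of codimension one of $S$. The second contains the topological criterion and its consequences, among them assertion 1). In the third we construct the examples which prove 2) and 3).

\tableofcontents

\section{Completions of quotient morphisms by a section}

All varieties are irreducible and defined over $\CC$. In the first two sections, $X=\Spec(A)$ is a normal affine variety and $\partial$ is a nonzero locally nilpotent derivation of $A$ whose kernel $A_0$ is finitely generated. The last condition is automatic if $\dim X\leq3$ \cite{Za54}. We write $\pi:X\to S=\Spec(A_0)$, $K=\mathrm{Frac}(A_0)$ and $R=R(A,\partial)$. A subscript, as in $X_s$ or $R_U$, denotes base change over $S$.

\subsection{Basic properties}

Fix $t\in F_1\setminus F_0$. Then $A[1/\partial t]=A_0[1/\partial t][t]$ is a polynomial ring in $t$ \cite[Principle 11]{FrBook}. Hence $A\subset K[t]$, $A_0=A\cap K$, and $F_n$ consists of the elements of $A$ of degree at most $n$ in $t$. We denote this degree by $\deg$. It follows that $A_0$ and $R=A[\theta]\cap K[\theta,t\theta]$ are normal domains, that $R/\theta R$ is a domain, and that $R/(1-\theta)R=A$.

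Every prime divisor $\Gamma$ of $S$ is dominated by a prime divisor of $X$. Indeed, for $O=\cO_{S,\Gamma}$ we have $A_O\cap K=O$, so a uniformizer of $O$ is not invertible in $A_O$.

If $S'=\Spec(A_0')$ is connected and \'etale over $S$, then $A_{S'}$ is a normal subring of $\mathrm{Frac}(A_0')[t]$. By flatness, the derivation $\partial\otimes1$ has kernel $A_0'$ and Rees algebra $R_{S'}$. So our setting is stable under such base changes.

\begin{lem}\label{lem:good}
For a point $s\in S$, the following are equivalent:

a) There are an affine open neighborhood $U$ of $s$ and $P\in A_U$ such that $(\pi,P):X_U\to U\times\Aff^1$ is finite.

b) There is an affine open neighborhood $U$ of $s$ such that $R_U$ is finitely generated and $\Proj(R_U/\theta R_U)$ is finite over $U$.

\noindent Moreover, for $U$ and $P$ as in a) and $d=\deg P$, the algebra $R_U$ is finite over $\cO(U)[\theta,P\theta^d]$.
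\end{lem}

\begin{proof}
We may assume that $U=S$. Suppose that a) holds. Let $a\in F_n$ and let $T^e+c_1T^{e-1}+\cdots+c_e$ be its minimal polynomial over $K(P)$. Since $A_0[P]$ is normal, $c_i\in A_0[P]$. The valuation $-\deg$ is the only extension to $K(t)$ of its restriction to $K(P)$. So all conjugates of $a$ have the same value under an extension of it to an algebraic closure, and $\deg c_i\leq in$. Thus $c_i\theta^{in}\in A_0[\theta,P\theta^d]$, and $a\theta^n$ is integral over this ring. As $K(t,\theta)$ is finite over $K(P,\theta)$, the algebra $R$ is finite over $A_0[\theta,P\theta^d]$. This gives b) and the last assertion.

Suppose that b) holds. Choose a homogeneous element $P\theta^d\in R$, $d>0$, which vanishes at none of the finitely many points of $\Proj(R/\theta R)$ over $s$. After shrinking $S$, it has no zero on $\Proj(R/\theta R)$. Then $R/(\theta,P\theta^d)$ is a finite $A_0$-module, so $R$ is finite over $A_0[\theta,P\theta^d]$ by the graded Nakayama lemma. Setting $\theta=1$ gives a).
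\end{proof}

\begin{defn}
We denote by $S^\circ\subset S$ the open set of points which satisfy the conditions of Lemma \ref{lem:good}, and we put $\Sigma=S\setminus S^\circ$. We denote by $N\subset\Sigma$ the closed set of points which have no affine open neighborhood $U$ with $R_U$ finitely generated.
\end{defn}

Being of finite type is a local property, so $R$ is finitely generated if and only if $N=\emptyset$. By faithfully flat descent applied to condition b), the formation of $\Sigma$ commutes with \'etale base change.

Let $\overline\pi:Y\to S^\circ$ be the restriction of $\Proj(R)\to S$, and let $B=V_+(\theta)\subset Y$. Then $Y\setminus B=\pi^{-1}(S^\circ)$.

\begin{lem}\label{lem:Y}
The variety $Y$ is normal and $\overline\pi$ is proper, with generic fiber $\PP^1_K$ and connected fibers of pure dimension one. The divisor $B$ is a section of $\overline\pi$, and it is $\QQ$-Cartier and $\overline\pi$-ample.
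\end{lem}

\begin{proof}
Normality follows from that of $R$. With the notation of Lemma \ref{lem:good}, the pair $(\theta^d,P\theta^d)$ defines a finite morphism $Y_U\to U\times\PP^1$, under which $U\times\{\infty\}$ pulls back to $dB$. This gives the assertions on properness, dimension and ampleness. The fibers are connected by Zariski's connectedness theorem. Finally, $B$ is integral, and finite and birational over the normal variety $S^\circ$, so it is a section.
\end{proof}

In particular, if $\Sigma$ is empty then $(Y,B)$ is a completion of the kind assumed in \cite[Theorem 24]{DHK}.

\subsection{Points of codimension one}

We use the following result of Lipman \cite[Theorem 12.1]{Li}. Let $W$ be proper over a noetherian local ring, with fibers of dimension at most one and $H^1(W,\cO_W)=0$. Then an invertible sheaf of nonnegative degree on every curve of the closed fiber is generated by its global sections.

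\begin{prop}\label{prop:codim}
The set $\Sigma$ has codimension at least two in $S$.
\end{prop}

\begin{proof}
Let $O$ be the local ring of a prime divisor of $S$. It is enough to find $P\in A_O$ such that $A_O$ is finite over $O[P]$, since this property spreads out to a neighborhood.

Resolve the birational map from $\PP^1_O$ to a projective completion of $X_O$ by blowing up closed points \cite[Theorem 9.2.7]{Liu}. We obtain a regular surface $W$, projective over $O$, with $H^1(W,\cO_W)=0$, on which every prime divisor of $X_O$ appears. Let $E_1,\ldots,E_r$ be the components of the closed fiber of $W$ which come from $X_O$, and let $C_j$ be the others. We saw above that $r\geq1$. Let $H\cong\Spec(O)$ be the closure of the point $t=\infty$ of the generic fiber.

As the closed fiber is connected, the intersection matrix of the $C_j$ is negative definite \cite[Theorem 9.1.23]{Liu}. Hence there are rational numbers $c_j\geq0$ such that $L=H+\sum c_jC_j$ has degree zero on every $C_j$. Clearly $L\cdot E_i\geq0$. Choose $d>0$ with $dL$ integral. By Lipman's theorem, $\cO_W(dL)$ is globally generated. Since $\CC$ is infinite, it has a section $P\in K(t)$ which vanishes neither at the closed point of $H$ nor identically on any $C_j$. This section has no zero on $H\cup\bigcup C_j$. So $P$ defines a morphism $W\to\PP^1_O$ which contracts the $C_j$ and pulls $\infty$ back to $dL$.

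The poles of $P$ lie in $H\cup\bigcup C_j$, so $P\in A_O$. Therefore the integral closure $A'$ of $O[P]$ in $K(t)$ is contained in $A_O$. Conversely, a prime divisor of $\Spec(A')$ corresponds to a prime divisor of $W$ which is different from $H$ and is not contracted, hence to a prime divisor of $X_O$. Thus $A_O\subset A'$, and $A_O=A'$ is finite over $O[P]$.
\end{proof}

\section{A topological criterion and its consequences}

In this section, sheaves of $\QQ$-vector spaces are taken on closed points with the Euclidean topology. We refer to \cite{Di} for constructible sheaves and Verdier duality. We will use that the support of a global section of an algebraically constructible sheaf is Zariski closed. Indeed, it is closed in the Euclidean topology and is a union of connected algebraic strata.

\subsection{The class of the boundary}

Put $\cK=R\pi_!\QQ_X$ and $\cM=\cH^2(\cK)=R^2\pi_!\QQ_X$. The sheaf $\cM$ is constructible, with stalks $\cM_s=H^2_c(X_s,\QQ)$. If $\dim X_s\leq1$, then every irreducible component of $X_s$ is a curve, and $\cM_s$ is the space of $\QQ$-valued functions on the set of these components.

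Let $\sigma:S^\circ\to Y$ be the section with image $B$. The class $c_1(B)-\overline\pi^*\sigma^*c_1(B)\in H^2(Y,\QQ)$ restricts to zero on $B$. It therefore lifts to a class
\[
\xi\in H^2(Y,B;\QQ)=H^2(S^\circ,\cK).
\]
We denote by $\mu\in\Gamma(S^\circ,\cM)$ the section induced by $\xi$. For $s\in S^\circ$ and a component $C$ of $X_s$ with closure $\overline C$ in $Y$, we have
\[
\mu_s(C)=B\cdot\overline C>0.
\]

Similarly, an effective Cartier divisor $Z$ on $X$ has a class in $H^2(X,X\setminus Z;\QQ)$. If $Z$ is finite over $S$, this class induces a section $[Z]\in\Gamma(S,\cM)$. When $\dim X_s\leq 1$, it is given by $[Z]_s(C)=\deg(Z|_C)$. We extend this notation by linearity.

\begin{thm}\label{thm:criterion}
A closed point $s\in S$ belongs to $S^\circ$ if and only if the following two conditions hold:

a) The fibers of $\pi$ over a Zariski neighborhood of $s$ have dimension at most one.

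b) For some Euclidean neighborhood $\Omega$ of $s$, the section $\mu|_{\Omega\setminus\Sigma}$ extends to a section of $\cM$ over $\Omega$.

\noindent In particular, if these conditions hold at every closed point, then $R(A,\partial)$ is finitely generated and $X$ is the complement of an ample section of $\Proj(R(A,\partial))\to S$.
\end{thm}

\begin{proof}
The conditions are necessary by Lemma \ref{lem:Y}. For the converse, we are free to replace $S$ by a connected affine \'etale neighborhood of $s$. In particular, we assume that all fibers of $\pi$ have dimension at most one.

\emph{Step 1: we represent $\mu$ by a divisor on $X$.} Since $\mu$ vanishes nowhere, b) implies that $\cM_s\neq0$, so $X_s$ is not empty. Let $C_1,\ldots,C_r$ be its irreducible components. Choose a smooth point $p_i\in C_i$ of $(X_s)_{\mathrm{red}}$ and a function $h_i\in A$ which restricts to a local parameter of $C_i$ at $p_i$. Then $V(h_i)\to S$ is quasi-finite at $p_i$. After an \'etale base change, $V(h_i)$ has an open and closed subscheme $Z_i$, finite over $S$, whose only point over $s$ is $p_i$ \cite[Th\'eor\`eme 18.12.1]{EGA}. Shrinking $S$, we may assume that the Cartier divisors $Z_i$ are pairwise disjoint.

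Since $[Z_i]_s(C_j)=\delta_{ij}$, the germs $[Z_i]_s$ form a basis of $\cM_s$. By b), there are integers $d>0$ and $m_i$ such that $Z=\sum m_iZ_i$ satisfies $[Z]=d\mu$ on $\Omega\setminus\Sigma$, for $\Omega$ small enough. We make no claim about the signs of the $m_i$. The support of $[Z]-d\mu\in\Gamma(S^\circ,\cM)$ is constructible and misses $\Omega$, so its Zariski closure in $S$ misses $s$. Shrinking $S$ again, we get $[Z]=d\mu$ on $S^\circ$. Over $S^\circ$ the $Z_i$ are closed in $Y$ and disjoint from $B$. The equality therefore says that $Z-dB$ has degree zero on every curve in a fiber of $\overline\pi$.

\emph{Step 2: we make $Z-dB$ principal.} Let $S^*$ be the smooth locus of $S^\circ$ and let $Y^*=\overline\pi^{-1}(S^*)$. By Proposition \ref{prop:codim}, $S\setminus S^*$ has codimension at least two. The divisor $Z-dB$ has degree zero on the generic fiber $\PP^1_K$. So there is $P\in K(t)^*$ with
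\[
\dv(P)=Z-dB+V\quad\text{on }Y^*,
\]
where no component of $V$ dominates $S^*$. The divisor $V$ is $\QQ$-Cartier, and has degree zero on the curves in the fibers. Each of its components dominates a prime divisor of $S^*$, because the fibers are curves.

Let $\Delta$ be the smallest $\QQ$-divisor on $S^*$ for which $V'=\overline\pi^*\Delta-V$ is effective. Over each prime divisor $\Gamma$ of $S^*$, some component of $\overline\pi^{-1}(\Gamma)$ does not occur in $V'$. If another one did occur, a general fiber over $\Gamma$ would meet the support of $V'$ without being contained in it. This fiber is connected, so it would contain a curve $C$ with $V'\cdot C>0$, which is impossible. Hence $V=\overline\pi^*\Delta$. Replacing $P$ by a power, and $Z$ and $d$ by the corresponding multiples, we may assume that $\Delta$ is integral.

Over $S^*$ and near $Z_1$, the function $g=P/h_1^{m_1}$ has divisor $\pi^*\Delta$. Let $Z'$ be the normalization of an irreducible component of $Z_1$. It is finite and surjective over $S$, say of degree $e$. Locally over $S^*$, the restriction $g|_{Z'}$ is the product of a unit and a local equation of $\Delta$. Its norm $g_0\in K^*$ thus has divisor $e\Delta$ on $S^*$. Replacing $(P,Z,d)$ by $(P^e/g_0,eZ,ed)$, we obtain
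\[
\dv(P)=Z-dB\quad\text{on }Y^*,\qquad\dv(P)=Z\quad\text{on }X.
\]
The second equality follows from the first because $X\setminus\pi^{-1}(S^*)$ has codimension at least two, by a).

\emph{Step 3: we construct a model over $S$.} Let $Y'$ be the normalization of $S\times\PP^1$ in the finite extension $K(P)\subset K(t)$. On $X$ and on $Y^*$, the zeros and poles of $P$ are disjoint. So $P$ induces birational morphisms
\[
\psi:X\to Y'\quad\text{and}\quad\chi:Y^*\to Y'_{S^*},
\]
and $\chi$ is proper. The polar locus of $P$ on $Y'$ has pure codimension one and is finite over $S$, so all its components dominate $S$. It is therefore the union of the closure $B'$ of the point $t=\infty$ of the generic fiber and of the closed sets $\psi(Z_i)$ with $m_i<0$.

Suppose that $m_i<0$. Then $P$ is not constant on $C_i$, so $\psi$ is quasi-finite at $p_i$. By Zariski's Main Theorem, it is an open immersion near $p_i$. Since $t\in A$ has a pole along $B'$, it follows that $\psi(p_i)\notin B'$. After shrinking $S$, we may thus assume that $B'$ is disjoint from $\psi(Z_i)$ whenever $m_i<0$. Then $D=dB'$ is a Cartier divisor, with equation $1/P$ near $B'$. Moreover $\psi^{-1}(B')$ is empty, since it is contained in the polar locus of $P$ on $X$.

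This gives $\Gamma(Y'\setminus B',\cO_{Y'})\subset A$. Conversely, every prime divisor of $Y'$ other than $B'$ meets $Y'_{S^*}$. It corresponds under $\chi$ to a prime divisor of $Y^*$ other than $B$, hence to a prime divisor of $X$. As $Y'$ is normal, we conclude that
\[
A=\Gamma(Y'\setminus B',\cO_{Y'}).
\]

\emph{Step 4: we find a finite morphism.} The scheme $D$ is finite over $S$, hence affine. The exact sequences
\[
0\to\cO_{Y'}((k-1)D)\to\cO_{Y'}(kD)\to\cO_D(kD)\to0
\]
thus give surjections $H^1(Y',\cO_{Y'}((k-1)D))\to H^1(Y',\cO_{Y'}(kD))$ of noetherian $A_0$-modules. These are bijective for large $k$. For such $k$, the generator $P^k$ of $\cO_D(kD)$ lifts to a section $Q$ of $\cO_{Y'}(kD)$. The sections $1$ and $Q$ define a proper morphism $Y'\to S\times\PP^1$, for which the inverse image of $S\times\Aff^1$ is $Y'\setminus B'$. Hence $A$ is finite over $A_0[Q]$, and $s\in S^\circ$.
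\end{proof}

\subsection{Obstruction classes and purity}

Let $i:\Sigma\hookrightarrow S$ and $j:S^\circ\hookrightarrow S$ be the inclusions, and put $\cK'=Rj_*j^*\cK$. The distinguished triangle
\begin{equation}\label{eq:triangle}
i_*i^!\cK\to\cK\to\cK'\xrightarrow{+1}
\end{equation}
gives for every closed point $s\in\Sigma$ an exact sequence
\begin{equation}\label{eq:stalk}
\cM_s\to\cH^2(\cK')_s\xrightarrow{\ \delta_s\ }\cH^3(i^!\cK)_s.
\end{equation}
We view $\xi$ as an element of $H^2(S,\cK')$ and put $\omega_s=\delta_s(\xi)$. If $\omega_s=0$, then condition b) of Theorem \ref{thm:criterion} holds at $s$. Consequently, $\omega_s\neq0$ at every closed point of $\Sigma$ which satisfies condition a).

\begin{thm}\label{thm:purity}
Suppose that $X$ is smooth and that all fibers of $\pi$ have dimension at most one. Then every irreducible component of $\Sigma$ has codimension two in $S$, and the stalk of $R^3\pi_*\QQ_X$ at a general point of it is nonzero. In particular, $R(A,\partial)$ is finitely generated if $R^3\pi_*\QQ_X$ vanishes outside a closed subset of codimension at least three.
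\end{thm}

\begin{proof}
Let $n=\dim X$ and let $T$ be a component of $\Sigma$, of codimension $c\geq2$. Let $T^\circ\subset T$ be a nonempty smooth Zariski open subset of $\Sigma$ on which all the sheaves $R^q\pi_*\QQ_X$ are locally constant. As $X$ is smooth, Verdier duality gives $i^!\cK\cong\mathbb{D}(i^*R\pi_*\QQ_X)[-2n]$. Since $\dim T=n-1-c$, we get
\[
\cH^3(i^!\cK)_s\cong(R^{2c-1}\pi_*\QQ_X)_s^\vee\qquad\text{for }s\in T^\circ.
\]
The left hand side contains $\omega_s\neq0$. Because $\pi$ is affine, the support of $R^q\pi_*\QQ_X$ has dimension at most $n-q$ by Artin's theorem \cite[XIV, Th\'eor\`eme 3.1]{SGA}. Hence $n-1-c\leq n-(2c-1)$, which forces $c=2$.
\end{proof}

\subsection{The bound for threefolds}

Now let $\dim X=3$. Then $S$ is a normal surface and $\Sigma$ is finite. We write $\Sigma=\Sigma_1\sqcup\Sigma_2$, where $\Sigma_2$ consists of the points $s$ with $\dim X_s=2$. By Lemma \ref{lem:Y}, condition a) of Theorem \ref{thm:criterion} holds at every point of $\Sigma_1$.

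\begin{thm}\label{thm:bound}
Let $X$ be a normal affine threefold with a nontrivial $\Ga$-action. Then
\[
\#\Sigma_1\leq\dim H^3_c(X,\QQ)\quad\text{and}\quad\#\Sigma_2\leq\dim H^4_c(X,\QQ).
\]
In particular $\#N\leq\dim H^3_c(X,\QQ)+\dim H^4_c(X,\QQ)$. If the class group of $X$ is torsion, then $\Sigma_2$ is empty.
\end{thm}

\begin{proof}
Taking cohomology with compact supports in \eqref{eq:triangle} gives an exact sequence
\[
H^2_c(S,\cK')\to\bigoplus_{s\in\Sigma}\cH^3(i^!\cK)_s\to H^3_c(S,\cK)=H^3_c(X,\QQ).
\]
We claim that the images of the classes $\omega_s$, $s\in\Sigma_1$, are linearly independent in $H^3_c(X,\QQ)$. Suppose that $\sum c_s\omega_s$ is the image of a class $\eta\in H^2_c(S,\cK')$. Let $\overline\eta\in\Gamma(S^\circ,\cM)$ be the section induced by $\eta$. Its support is Zariski closed in $S^\circ$ and relatively compact in the affine variety $S$, so it is finite.

For $s\in\Sigma_1$, the germ of $c_s\xi-\eta$ at $s$ is killed by $\delta_s$. By \eqref{eq:stalk}, the section $c_s\mu-\overline\eta$ of $\cM$ extends across $s$. On a small punctured neighborhood of $s$, this section equals $c_s\mu$. If $c_s\neq0$, Theorem \ref{thm:criterion} gives $s\in S^\circ$, a contradiction. This proves the claim and the first inequality.

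The singular locus of $X$ has dimension at most one, so $H^4_c(X,\QQ)\cong H^4_c(X_{\mathrm{reg}},\QQ)$ is dual to $H^2(X_{\mathrm{reg}},\QQ)$. For the remaining assertions it thus suffices to show that the prime divisors of $X$ which $\pi$ contracts to points have linearly independent classes in $H^2(X_{\mathrm{reg}},\QQ)$.

Recall that for distinct prime divisors $D_l$ on a smooth variety $M$ there is an exact sequence
\[
H^1(M\setminus\textstyle\bigcup D_l,\QQ)\xrightarrow{\ \mathrm{res}\ }\bigoplus\QQ D_l\to H^2(M,\QQ),
\]
and that residues commute with pull-back by dominant morphisms. Let $\widetilde S\to S$ be the minimal resolution. The morphism $\pi$ lifts to $\widetilde\pi:X'\to\widetilde S$ on an open set $X'\subset X_{\mathrm{reg}}$ whose complement in $X$ has codimension at least two. Choose a nonempty smooth principal open set $U\subset S$ with $X_U\cong U\times\Aff^1$. We may assume that $X_U\subset X'$.

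Let $E$ be a $\QQ$-linear combination of contracted divisors whose class is zero. Then $E$ is the residue of an element of $H^1(X_U,\QQ)=H^1(U,\QQ)$. Let $\Delta$ be the residue of this element on $\widetilde S$. Then $\Delta$ has class zero in $H^2(\widetilde S,\QQ)$, and $E=\widetilde\pi^*\Delta$ on $X'$. Every curve on $S$ is dominated by a prime divisor of $X$, which does not occur in $E$. So $\Delta$ is supported on the exceptional curves of $\widetilde S\to S$. Their intersection matrix is negative definite, hence $\Delta=0$ and $E=0$.
\end{proof}

By Poincar\'e duality, we obtain:

\begin{cor}\label{cor:smooth}
For every nontrivial $\Ga$-action on a smooth affine threefold $X$, we have $\#N\leq b_2(X)+b_3(X)$. If $\mathrm{Pic}(X)$ is torsion, then $\#N\leq b_3(X)$. When the relevant bound is zero, $R(A,\partial)$ is finitely generated and $X$ is the complement of an ample section in the $\PP^1$-fibration $\Proj(R(A,\partial))\to S$.
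\end{cor}

This applies to all actions on all $\QQ$-acyclic smooth affine threefolds, for instance on the Koras--Russell threefolds.

\section{Examples and sharpness of the bound}

In both of our basic examples, finite generation fails for the following reason.

\begin{lem}\label{lem:nonfg}
Let $M=\bigoplus_{n,\ell\geq0}M_n^{(\ell)}$ be a bigraded $\CC$-algebra such that $\bigoplus_nM_n^{(0)}=\CC[w]$ for a homogeneous element $w$ of positive degree. If $M$ is finitely generated, then $\dim M_n^{(1)}$ is bounded independently of $n$.
\end{lem}

\begin{proof}
Choose finitely many bihomogeneous generators of $M$. Those with $\ell=1$ generate the $\CC[w]$-module $\bigoplus_nM_n^{(1)}$, so their number bounds $\dim M_n^{(1)}$.
\end{proof}

\subsection{A free action on an exotic affine sphere}\label{sub:sphere}

Let $A=\CC[x,y,u,v]/(x^2v-y^2u-1)$ and let $f=x^4u+y^2+xy$. The threefold $X=\Spec(A)$ is smooth, and
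\[
A[x^{-1}]=\CC[x^{\pm1},f,y],\qquad A[y^{-1}]=\CC[x,y^{\pm1},v],\qquad A/xA=\CC[y^{\pm1},v].
\]
So $x$ is prime, and $A$ is factorial by Nagata's criterion. The derivation $\partial=x^6\frac{\partial}{\partial y}$ of $\CC[x^{\pm1},f,y]$ restricts to the derivation of $A$ written in the introduction. It has no fixed point, since $\partial v\equiv-2y^3$ is invertible modulo $x$. As $f\equiv y^2$ is transcendental modulo $x$, its kernel is $A\cap\CC[x^{\pm1},f]=\CC[x,f]$. The elements $y,u,v$ have degrees $1,2,4$.

\begin{prop}\label{prop:sphere}
The algebra $R(A,\partial)$ is not finitely generated.
\end{prop}

\begin{proof}
Give $x,y,u,v$ the weights $1,1,-2,-2$. Then $\partial$ is homogeneous, so $R$ is bigraded. Put
\[
\eta=y/x,\qquad\zeta=x^2u,\qquad\varphi=f/x^2=\zeta+\eta^2+\eta.
\]
The elements of weight $m$ of $A[x^{-1}]$ are the $x^mG$ with $G\in\CC[\eta,\zeta]=\CC[\eta,\varphi]$. Let $M_{n,m}$ be the space of those $G$ for which $x^mG\in F_n$. We first describe this space.

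Grouping the monomials $\eta^i\zeta^j$ according to the value of $w=i-2j$, write $G=\sum_w\eta^wg_w(\eta^2\zeta)$ with $g_w\in\CC[z]$. Then $x^mG=\sum_wx^{m-w}y^wg_w(x^2v-1)$. Since $A=A[x^{-1}]\cap A[y^{-1}]$, we have $x^mG\in A$ if and only if
\begin{equation}\label{eq:member}
(1+z)^{\lceil(w-m)/2\rceil}\text{ divides }g_w\text{ for every }w>m.
\end{equation}
Next, $\deg G\leq n$ means that $G$ is a combination of monomials $\eta^i\varphi^j$ with $i\leq n$. Let $|G|$ denote the weighted degree for which $|\eta|=1$ and $|\zeta|=2$. The leading form of $\varphi$ is $\zeta+\eta^2$. So if $\deg G\leq n\leq|G|$, then
\begin{equation}\label{eq:lead}
(\zeta+\eta^2)^{\lceil(|G|-n)/2\rceil}\text{ divides the leading form of }G.
\end{equation}

\emph{Claim 1. If $0\neq G\in M_{n,m}$ and $n+m\leq0$, then $n=-m=2k$ and $G\in\CC\zeta^k$ for some $k\geq0$.}

The element $u=x^{-2}\zeta$ has degree $2$ and is invertible modulo $x$. So if $\zeta$ divides $G$, then $G/\zeta\in M_{n-2,m+2}$. We may therefore assume that $\zeta\nmid G$, and we must show that $n=m=0$ and that $G$ is constant.

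Let $a$ be the largest $w$ with $g_w\neq0$, and let $b=|G|$. Then $a\geq0$. By \eqref{eq:member}, $G$ contains a monomial $\eta^i\zeta^j$ with $i-2j=a$ and $j\geq(a-m)/2$. Hence
\[
b\geq3a-2m\geq3a+2n.
\]
Every monomial $\eta^i\zeta^j$ of the leading form of $G$ satisfies $4j\geq b-a$. Together with \eqref{eq:lead}, this shows that the leading form is divisible by
\begin{equation}\label{eq:div}
\zeta^{\lceil(b-a)/4\rceil}(\zeta+\eta^2)^{\lceil(b-n)/2\rceil}.
\end{equation}
Thus $b\geq(b-a)/2+b-n$, that is, $b\leq a+2n$. It follows that $a=0$, $m=-n$ and $b=2n$. By \eqref{eq:div} again, $n=2k$ is even and the leading form of $G$ is $c\zeta^k(\zeta+\eta^2)^k$ with $c\neq0$.

Suppose that $k\geq1$, and put $G'=G-c\zeta^k\varphi^k$. Then $\deg G'\leq2k$ and $|G'|\leq4k-1$, and all monomials $\eta^i\zeta^j$ of $G'$ satisfy $i\leq2j$. If $|G'|=4k-1$, the argument for \eqref{eq:div} shows that the leading form of $G'$ is divisible by $\zeta^k(\zeta+\eta^2)^k$, which has weighted degree $4k$. So $|G'|\leq4k-2$. The coefficient of $\eta^{2k-1}\zeta^k$ in $G$ is therefore the same as in $c\zeta^k\varphi^k$, namely $ck$. In particular $g_{-1}\neq0$.

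Now $g_{-1}$ is divisible by $z$, because $G$ is a polynomial, and by $(1+z)^k$, by \eqref{eq:member}. Hence $G$ contains a monomial $\eta^{2j-1}\zeta^j$ with $j\geq k+1$. This contradicts $b=4k$. So $k=0$, and Claim 1 is proved.

\emph{Claim 2. For every $k\geq1$, we have $\dim M_{2k,1-2k}\geq k+1$.}

Consider the span of the monomials $\eta^i\zeta^j$ with $i-2j\leq1$ and $i+2j\leq4k+1$. Its dimension is
\[
\sum_{j=0}^k(2j+2)+\sum_{j=k+1}^{2k}(4k+2-2j)=2(k+1)^2.
\]
On this space, \eqref{eq:member} with $m=1-2k$ imposes at most $\sum_{l=1}^{2k}\lceil l/2\rceil=k(k+1)$ linear conditions. The inequality $\deg G\leq2k$ asks for the vanishing of the coefficients of the $\eta^i\varphi^j$ with $i\geq2k+1$ and $i+2j\leq4k+1$. There are $(k+1)^2$ of these. As $2(k+1)^2-k(k+1)-(k+1)^2=k+1$, Claim 2 follows.

Grade $R\cong\bigoplus M_{n,m}$ by $n$ and $\ell=n+m$. By Claim 1, only values $\ell\geq0$ occur, and the part with $\ell=0$ is $\CC[u\theta^2]$. By Claim 2, the pieces with $\ell=1$ have unbounded dimension. We conclude by Lemma \ref{lem:nonfg}.
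\end{proof}

\begin{rem}\label{rem:DHK}
In \cite[Theorem 24]{DHK}, the semi-ample boundary $B$ is allowed to have components which do not dominate the base. If $B$ is irreducible, the sections of $nB$ are exactly the elements of $F_n$, and finite generation follows as explained there. Without some assumption of this kind, the present example contradicts the statement.

To see this, let $\overline X$ be the normalization of the closure of $X$ in $S\times\PP(1,1,2,4)$, embedded by $[\theta:y:u:v]=[1:y:u:v]$. The section $\theta^4$ defines an ample Cartier divisor $H$ on $\overline X$, with support $\overline X\setminus X$ and with multiplicity $4$ along the horizontal component. On the closure of $X$, the locus $\theta=0$ satisfies $y^2=-x^4u$ and $x^2v=y^2u$. So every other component of $H$ dominates the surface $\{\theta=x=y=0\}$. If $4b$ is its multiplicity, its valuation $\nu$ therefore satisfies
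\[
\nu(f)=0,\qquad\nu(u)=-2b,\qquad\nu(v)=-4b,\qquad\nu(y)>-b.
\]
From $x^2v=1+y^2u$ we get $\nu(x)\geq\min(\nu(y)+b,2b)$, with equality if $\nu(y)\leq0$. In view of $f=x^4u+y^2+xy$, the inequality $\nu(y)<0$ would give $\nu(f)<0$, and $\nu(y)>0$ would give $\nu(f)>0$. So $\nu(y)=0$, and $b=\nu(x)$ is an integer. Thus $H/4$ is an ample integral Weil divisor, of degree one on the generic fiber, with complement $X$.

Note also that $A$ is an equivariant affine modification of $\CC[x,f,y]$ with divisor $x^6$. So finite generation of the Rees algebra is not preserved by such modifications, contrary to \cite[Corollary 21]{DHK}. Neither of these two statements is used in this article.
\end{rem}

\subsection{A family obtained by gluing two affine spaces}\label{sub:family}

Let $\lambda\in\CC^*$ and $\rho_\lambda(\tau)=(1+\tau)(1+\lambda\tau)$. In the ring $\CC[x^{\pm1},f,t]$, put
\[
\tau=f/x,\qquad y=xt,\qquad g=\tau/x,\qquad h=(y-\rho_\lambda(\tau))/x^9.
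\]
Both $A_1=\CC[x,f,t]$ and $A_2=\CC[x,g,h]$ become equal to this ring after inverting $x$. Let $X_\lambda$ be the smooth scheme obtained by gluing $\Spec(A_1)$ and $\Spec(A_2)$ along $\{x\neq0\}$.

We have $y\in xA_1$ and $1-y\in xA_2$. So the open subsets $\{y\neq0\}$ and $\{y\neq1\}$ of $X_\lambda$ are principal open subsets of $\Spec(A_2)$ and $\Spec(A_1)$ respectively. Since $y$ and $1-y$ generate the unit ideal, $X_\lambda$ is an affine threefold, with coordinate ring $A=A_1\cap A_2$. The derivation $\partial=x^8\frac{\partial}{\partial t}$ of $A_1$ acts on $A_2$ as $\frac{\partial}{\partial h}$. It induces a locally nilpotent derivation of $A$ with kernel $\CC[x,f]$.

\begin{prop}\label{prop:family}
The following hold:

1) The Rees algebra of $X_\lambda$ is finitely generated if and only if $\lambda$ is a root of unity different from $1$.

2) The threefolds $X_\lambda$, $\lambda\in\CC^*$, are all diffeomorphic over $\Aff^2=\Spec(\CC[x,f])$.
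\end{prop}

\begin{proof}
Give $x,f,t$ the weights $1,1,-1$. Then $A_1$ and $A_2$ are graded and $\partial$ is homogeneous. The elements of weight $-m$ of $A[x^{-1}]$ are the $x^{-m}G$ with $G\in\CC[\tau,y]$. Let $\nu$ be the monomial valuation in the coordinates $\tau$ and $y-\rho_\lambda(\tau)$ which gives them the values $1$ and $9$. We have
\[
x^{-m}\tau^iy^j=x^{j-i-m}f^it^j,\qquad x^{-m}\tau^i(y-\rho_\lambda(\tau))^j=x^{i+9j-m}g^ih^j.
\]
So $x^{-m}G\in F_n$ if and only if $\nu(G)\geq m$ and all monomials $\tau^iy^j$ of $G$ satisfy $i+m\leq j\leq n$.

The algebra $R$ is finitely generated if and only if its subalgebras $R^-$ and $R^+$, defined by $m\leq0$ and $m\geq0$, both are. For $m\leq0$ the condition on $\nu$ is empty, so $R^-$ is finitely generated by Gordan's lemma. For $m\geq0$, put $z=\tau y$. The condition on monomials then says that $G/y^m$ is a polynomial of total degree at most $d=n-m$ in $y$ and $z$. As $\nu(y)=0$, we get
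\[
R^+\cong M=\bigoplus_{d,m\geq0}M_{d,m},\qquad M_{d,m}=\{G\in\CC[y,z]_{\leq d}:\ \nu(G)\geq m\}.
\]

The polynomial $c=y^3-(y+z)(y+\lambda z)=y^2(y-\rho_\lambda(\tau))$ belongs to $M_{3,9}$, and $\nu(c)=9$. It defines an irreducible cubic $C\subset\PP^2$, parametrized by $(y,z)=(\rho_\lambda(\tau),\tau\rho_\lambda(\tau))$. Let $G\in\CC[y,z]_{\leq d}$ be prime to $c$. Then $G(\rho_\lambda,\tau\rho_\lambda)$ is a nonzero polynomial in $\tau$ of degree at most $3d$. It is divisible by $\tau^{\nu(G)}$ and congruent to a constant modulo $\rho_\lambda$. Hence $\nu(G)\leq3d$. If equality holds and $d>0$, then $\tau^{3d}$ is congruent to a constant modulo $\rho_\lambda$, which means that $\lambda\neq1$ and $\lambda^{3d}=1$. Factoring out powers of $c$, we see that $M_{d,m}=0$ for $m>3d$.

Suppose that $\lambda=1$ or that $\lambda$ is not a root of unity. Grade $M$ by $d$ and $\ell=3d-m$. By the above, the part with $\ell=0$ is $\CC[c]$. The inequality $\nu(G)\geq9k-1$ imposes at most $\sum_{l=1}^k(9l-1)$ linear conditions, so
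\[
\dim M_{3k,9k-1}\geq\binom{3k+2}{2}-\sum_{l=1}^k(9l-1)=k+1.
\]
By Lemma \ref{lem:nonfg}, $M$ is not finitely generated.

Suppose now that $\lambda\neq1$ and $\lambda^r=1$ for some $r\geq1$. Let $o$ and $\infty$ be the smooth points $\tau=0$ and $\tau=\infty$ of the nodal cubic $C$. Let $W\to\PP^2$ be obtained by blowing up nine times the point over $o$ of the proper transform of $C$. Let $\widetilde C\cong C$ be the last proper transform and let $L$ be the pull-back of a line. In the local ring of $\PP^2$ at $o$, the ideal $\{\nu\geq9k\}$ is the $k$-th power of the ideal $(\tau^9,c)$, whose base points are these nine points. Hence
\[
H^0(W,\cO_W(aL+k\widetilde C))=M_{a+3k,9k}\qquad\text{for }a,k\geq0.
\]
The function $\tau^r$ takes the same nonzero value on the two branches at the node. So $\cO_{\widetilde C}(\widetilde C)\cong\cO_C(9\infty-9o)$ has finite order, say $e$. For $0<j<e$, the sheaf $\cO_{\widetilde C}(j\widetilde C)$ has no cohomology. Therefore $H^1(W,\cO_W((e-1)\widetilde C))\cong H^1(W,\cO_W)=0$. A nowhere vanishing section of $\cO_{\widetilde C}(e\widetilde C)$ thus lifts to $W$, and $|e\widetilde C|$ has no base point.

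The multi-section ring of finitely many base point free divisors on a projective variety is finitely generated \cite[Lemma 2.8]{HK}. So the subalgebra $M'=\bigoplus_{a,b\geq0}M_{a+3be,9be}$ is finitely generated. The $9e$-th power of every bihomogeneous element of $M$ lies in $M'$. Hence the domain $M$ is integral over $M'$. Its field of fractions is finitely generated, so $M$ is finite over $M'$. This proves 1).

For 2), let $\lambda,\lambda'\in\CC^*$. Choose a smooth function $\beta$ on the $(\tau,y)$-plane, with compact support in $\{|y|>1/2\}$ and equal to $1$ near $(0,1)$. Let $\phi$ be the time one flow of
\[
\dot\tau=0,\qquad\dot y=\beta(\tau,y)\bigl(\rho_{\lambda'}(\tau)-\rho_\lambda(\tau)\bigr).
\]
The point $(0,1)$ is stationary. Near it, we therefore have $\phi(\tau,y)=(\tau,y+\rho_{\lambda'}(\tau)-\rho_\lambda(\tau))$. Consider the diffeomorphism $(x,\tau,y)\mapsto(x,\phi(\tau,y))$ between the open sets $\{x\neq0\}$ of $X_\lambda$ and $X_{\lambda'}$. It preserves $x$ and $f=x\tau$. Near the plane $\{x=0\}$ of the first chart, where $y=0$, it is the identity in the coordinates $(x,f,t)$. Near the plane $\{x=0\}$ of the second chart, where $(\tau,y)=(0,1)$, it is the identity in the respective coordinates $(x,g,h)$. So it extends to a diffeomorphism $X_\lambda\to X_{\lambda'}$ over $\Aff^2$.
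\end{proof}

\subsection{Threefolds which attain the bound}

\begin{thm}\label{thm:sharp}
For all integers $p,q\geq0$, there is a smooth affine threefold $X$ with $b_2(X)=p$ and $b_3(X)=q$, endowed with a $\Ga$-action with quotient $\Aff^2$ for which $\#N=p+q$. If $p=0$, it can be chosen factorial.
\end{thm}

\begin{proof}
For $p=q=0$, take a translation on $\Aff^3$. Otherwise, choose distinct $a_1,\ldots,a_{p+q}\in\CC$. Let $X^{(i)}$ be the threefold $X_\lambda$ of \S\ref{sub:family} with $\lambda=1$ if $i\leq p$, and the threefold of \S\ref{sub:sphere} if $i>p$. In the second case, rename the coordinate $y$ as $t$. After translating $x$ by $a_i$, each $X^{(i)}$ maps to the $x$-line, and
\[
X^{(i)}\setminus\{x=a_i\}=\Spec(\CC[x,(x-a_i)^{-1},f,t]).
\]
Put $U=\Aff^1\setminus\{a_1,\ldots,a_{p+q}\}$ and $U_i=U\cup\{a_i\}$. Glue the restrictions of the $X^{(i)}$ over the $U_i$ along $U\times\Spec(\CC[f,t])$. The resulting smooth threefold $X$ is affine over $\Aff^1$, hence affine. If $p=0$, all the elements $x-a_i$ are prime, so $X$ is factorial by Nagata's criterion.

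Over $U_i$, the derivation $\partial=\prod_j(x-a_j)^8\frac{\partial}{\partial t}$ is the product of the derivation of $X^{(i)}$ and a nonzero invariant function. So it is a locally nilpotent derivation of $\cO(X)$ with kernel $\CC[x,f]$, and over $U_i$ its Rees algebra is that of $X^{(i)}$. By Propositions \ref{prop:sphere} and \ref{prop:family}, the set $N$ attached to $X^{(i)}$ is not empty, and it is contained in the line $\{x=a_i\}$. Hence $\#N\geq p+q$ for $X$.

The complement $E$ of $U\times\Aff^2$ in $X$ is a disjoint union of $2p$ copies of $\Aff^2$ and $q$ copies of $\CC^*\times\Aff^1$. As $H^2(U,\QQ)=H^3(U,\QQ)=0$, the Gysin sequence gives $H^3(X,\QQ)\cong H^1(E,\QQ)=\QQ^q$ and an exact sequence
\[
\QQ^{p+q}=H^1(U,\QQ)\xrightarrow{\ \mathrm{res}\ }H^0(E,\QQ)=\QQ^{2p+q}\to H^2(X,\QQ)\to0.
\]
The residue map is injective, so $b_2(X)=p$ and $b_3(X)=q$. By Corollary \ref{cor:smooth}, $\#N=p+q$.
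\end{proof}

\end{document}
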